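\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{The Algebraic Degree Needed to Reach Cover's Limit\\ in Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how nonlinear an encoder must be to approach Cover's limit in the binary symmetric broadcast channel. A replica analysis has indicated that linearly combined low-density parity-check (LDPC) codes cannot reach this limit. Here we treat, rigorously, all encoders whose output bits are polynomials of degree at most $d$ in the message bits. The point of Cover's limit with superposition parameter $\delta$ is achievable with degree $d$ if and only if $\delta$ is a limit of relative weights of Reed--Muller codewords of order $d$. Bounded degree therefore reaches exactly the points with dyadic $\delta$. The largest distance from the capacity region to the region achievable with degree $d$ is of order exactly $4^{-d}$. Both converses are matched by polynomially combined LDPC codes, decoded by belief propagation and bit flipping.
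\end{abstract}

\section{Introduction}

Linear codes achieve the capacity of a single binary symmetric channel, and LDPC codes do so with practical decoding~\cite{KRU}. It is tempting to build codes for networks from the same linear parts. The first test of this idea is the broadcast channel, in which one sender addresses two receivers with different noise levels. Cover showed that superposing the two messages is better than timesharing~\cite{Cover}, and for binary symmetric channels his region is the capacity region~\cite{Wyner}.

Nakamura, Morelos-Zaragoza, Saad and Kabashima~\cite{NMSK} asked whether Cover's limit can be reached by combining LDPC codes linearly. Their replica calculation, for a triangular ensemble in the limit of large connectivity, gave only the timesharing limit. They concluded that other coding schemes are required. For general linear codes, an inequality of Erez, Ordentlich and Shamai~\cite{EOS} implies the timesharing bound when the two noise levels are sufficiently far apart. In the other direction, the capacity region can be reached by polar codes~\cite{GAG}, and multilevel LDPC codes have been designed to approach it~\cite{Sun}; see also~\cite{Lego}. These schemes contain a nonlinear step that produces biased bits.

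The purpose of this paper is to find out how much of this nonlinearity is necessary. We measure it by the algebraic degree $d$ of the encoder over $\F$, so that linear combining is the case $d=1$. No ensemble, sparsity or decoding rule is assumed in the converses. For every $d$ and all noise levels $0<p_1<p_2<1/2$, we identify the points at which the achievable region touches Cover's limit (Theorem~\ref{th:contact}). We also show that its largest gap to that limit is $\Theta(4^{-d})$ (Theorem~\ref{th:gap}). Thus the failure found in~\cite{NMSK} persists at every bounded degree, for all but countably many points of the limit. Moreover, the classical mapping of Gallager~\cite{Gallager68,MHU}, applied to $d$ linear layers, has the best possible order of gap among all encoders of degree $d$.

The closest results on polynomials concern sampling. Khodabandeh and Shinkar~\cite{KS} and Zhong~\cite{Zhong} showed that polynomials of bounded degree cannot approximately generate independent bits of bias $1/3$. Those results do not apply to our problem. The codewords of a good broadcast code are far from having independent bits, and their bias may become visible only after conditioning on a hidden part of the message. Controlling this hidden part is the main task below.

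The rest of the paper is arranged as follows. Section~2 describes the channel and Section~3 the encoders. Section~4 analyses the posterior distribution of the codeword and then the practical decoder. Section~5 derives the two theorems, and Section~6 summarizes.

\section{Broadcast channel}

Two independent uniform messages $W_1\in\F^{k_1}$ and $W_2\in\F^{k_2}$ are encoded into $X\in\F^N$. Receiver $j$ observes $Y_j=X\oplus\xi_j$ and must recover $W_j$. The bits of $\xi_j$ are independent, and each equals $1$ with probability $p_j$. We fix $0<p_1<p_2<1/2$ and put
\[
\rho_j=1-2p_j,\qquad \theta=\rho_2/\rho_1\in(0,1).
\]
Logarithms are natural, so the rates are $k_j\ln 2/N$. With $H_b$ the binary entropy and $q*p=q(1-p)+(1-q)p$, let
\[
g_j(q)=H_b(q*p_j)-H_b(p_j),\qquad C_j=g_j(1/2).
\]
The function $g_j$ is the information carried through channel $j$ by a bit of mean $q$. It is concave and symmetric about $1/2$. \emph{Cover's limit} is the curve
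\begin{equation}
P(\delta)=\bigl(g_1(\delta),\,C_2-g_2(\delta)\bigr),\qquad 0\le\delta\le 1/2 ,
\end{equation}
and the capacity region $\calK$ consists of the non-negative pairs dominated by a point of this curve~\cite{Cover,Wyner}. The \emph{timesharing limit} is the chord from $P(0)$ to $P(1/2)$.

We need a few facts about the curve. Writing $x=1-2q$, we have
\[
g_j'(q)=2\rho_j\artanh(\rho_jx),\qquad g_j''(q)=-\frac{4\rho_j^2}{1-\rho_j^2x^2}.
\]
The ratio $\lambda(q)=g_2''/g_1''=\theta^2(1-\rho_1^2x^2)/(1-\rho_2^2x^2)$ increases strictly on $[0,1/2]$. Define $\kappa(q)=g_2'(q)/g_1'(q)$, with $\kappa(1/2)=\theta^2$. Both derivatives vanish at $1/2$, so $\kappa(q)$ is a weighted average of $\lambda$ over $[q,1/2]$. Hence
\[
\kappa'=\frac{|g_1''|}{g_1'}\,(\kappa-\lambda)>0\quad\text{on }[0,1/2).
\]
Cover's limit has slope $-\kappa(\delta)$ and is therefore strictly concave.

For $\mu>0$ let $\psi_\mu=g_2-\mu g_1$. Since $\psi_\mu'=(\kappa-\mu)g_1'$,
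\begin{equation}\label{eq:unique}
\delta\text{ is the unique minimizer of }\psi_{\kappa(\delta)}\text{ on }[0,1/2].
\end{equation}
Put $\mu_0=\kappa(0)\in(0,1)$ and $D=g_1'(0)$. The function $\psi_{\mu_0}$ and its derivative vanish at $0$, its second derivative there is $\kappa'(0)D>0$, and it is positive on $(0,1/2]$. Consequently there are $b,B>0$ such that, for $0\le q\le1/2$,
\begin{equation}\label{eq:bounds}
bq^2\le\psi_{\mu_0}(q)\le Bq^2,\qquad 2C_1q\le g_1(q)\le Dq .
\end{equation}
The second pair of inequalities is concavity. In what follows, a \emph{constant} depends only on $p_1$ and $p_2$.

\section{Polynomially combined codes}

Let $d\ge1$. An encoder has \emph{degree at most $d$} if, for every fixed $w_2$, each output bit is a polynomial over $\F$ of degree at most $d$ in $w_1$. The dependence on $w_2$ is arbitrary. This class contains all linear encoders. It also contains every encoder in which each bit is an arbitrary function of $w_2$ and of $d$ linear forms in $w_1$. Examples are $d$-level codes, and linear codes over $\mathbb{F}_{2^d}$ followed by any map from symbols to bits.

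A non-negative pair $(R_1,R_2)$ belongs to $\calK_d$ if, for every $\epsilon>0$, there are arbitrarily long codes of degree at most $d$ with rates at least $R_j-\epsilon$ and average block error probability at most $\epsilon$. The set $\calK_d$ is closed, and it is preserved when either rate is lowered. Using the maximum norm, we define the gap
\[
\Delta_d=\max_{R\in\calK}\dist(R,\calK_d).
\]

The \emph{weight} of a polynomial $\phi:\F^m\to\F$ is the fraction of points at which it equals $1$. Let $\Omega_d$ be the set of weights of polynomials of degree at most $d$ in any number of variables. These are the relative weights of the Reed--Muller codes of order $d$. The set $\Omega_d$ is symmetric about $1/2$. It contains all multiples of $2^{-d}$ in $[0,1]$, because every function of $d$ bits has degree at most $d$.

Our constructions have the form
\begin{equation}\label{eq:code}
x_i=u_i\oplus\phi\bigl(v_i^{1},\dots,v_i^{m}\bigr),\qquad i=1,\dots,N .
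\end{equation}
Here $u$ encodes $w_2$ in a coset of an LDPC code, and $v^1,\dots,v^m$ encode $m$ parts of $w_1$ in the same way. If $\deg\phi\le d$, this encoder has total degree at most $d$ in $(w_1,w_2)$. Both theorems will therefore also hold if degree is defined in this more restrictive way.

For the converses it suffices to study one cloud of codewords. A \emph{source of degree $d$} is a vector $X=f(W)\in\F^N$, where $W$ is uniform on some $\F^k$ and every coordinate $f_i$ has degree at most $d$. For such a source we write $I_j=I(X;Y_j)$.

\begin{lemma}\label{lem:fano}
Let $(R_1,R_2)\in\calK_d$ and $\mu>0$. There is a sequence of sources of degree $d$, with $N\to\infty$, such that
\[
(I_2-\mu I_1)/N\le C_2-R_2-\mu R_1+o(1).
\]
\end{lemma}

\begin{proof}
Along a sequence of codes with vanishing error, Fano's inequality gives
\begin{align*}
NR_1-o(N)&\le I(W_1;Y_1)\le I(X;Y_1|W_2),\\
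NR_2-o(N)&\le I(W_2;Y_2)\le NC_2-I(X;Y_2|W_2).
\end{align*}
Add $\mu$ times the first line to the second. Then fix $W_2$ at a value for which $I_2-\mu I_1$ is no larger than its average.
\end{proof}

\section{Analysis of the posterior}

Sections~4.1--4.3 concern sources and lead to the converses. We repeatedly use the following fact. If $S$ is side information and the channel noise is independent of $(X,S)$, then
\begin{equation}\label{eq:single}
I(X_i;Y_{j,i}|S)=\E\,g_j\bigl(\Pr(X_i=1|S)\bigr).
\end{equation}
By concavity, this quantity cannot decrease when $S$ is degraded.

\subsection{Macroscopic analysis -- partial observation}

We first show that a source close to Cover's limit reveals its hidden structure in a small random part of the output. Conditioning on a sparse random observation is the pinning technique of~\cite{Montanari}, and the derivative formula below is a form of the area theorem~\cite{MMRU}.

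Let $S_s$ be an output of channel~1 in which each coordinate is kept with probability $s$ and otherwise erased, independently. Let $S_s^{(i)}$ be $S_s$ without coordinate $i$. Define
\[
q_i(s)=\min_{x\in\{0,1\}}\Pr\bigl(X_i=x\,\big|\,S_s^{(i)}\bigr),\qquad
e_i(s)=\E\,q_i(s),\qquad \alpha_i(s)=\E\,g_1(q_i(s)).
\]
Thus $e_i(s)$ is the least error probability in estimating $X_i$ from $S_s^{(i)}$. Both $e_i$ and $\alpha_i$ are non-increasing in $s$, and \eqref{eq:bounds} gives
\begin{equation}\label{eq:alpha}
2C_1e_i(s)\le\alpha_i(s)\le De_i(s).
\end{equation}

Let $F(s)=I(X;S_s)=I(W;S_s)$. If the coordinates were kept with separate probabilities, this information would be affine in each of them. Its $i$-th partial derivative would be $I(X_i;Y_{1,i}|S_s^{(i)})$. Hence
\begin{equation}\label{eq:area}
F'(s)=a(s):=\sum_{i=1}^N\alpha_i(s).
\end{equation}
In particular $F$ is concave, with $F(0)=0$ and $F(1)=I_1$. We measure its curvature by
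\[
\Gamma=F(\theta)/\theta-I_1\ge0,
\]
and we put $L=\theta/(1-\theta)$.

\begin{lemma}\label{lem:thin}
For every $\mu>0$,
\begin{equation}\label{eq:key}
I_2-\mu I_1\ \ge\ \mu\Gamma+\frac1\theta\int_0^\theta\sum_{i=1}^N\E\,\psi_\mu(q_i(s))\,ds .
\end{equation}
For $0<t\le\theta$,
\begin{equation}\label{eq:plateau}
F(t)\le tI_1+L\Gamma,\qquad a(t)\le I_1+L\Gamma/t,\qquad a(\theta)\ge I_1-L\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Start from $S_{\theta s}$ and replace each erasure by a fair bit with probability $(s-\theta s)/(1-\theta s)$. A coordinate is then present with probability $s$. When present, it is an output of channel~1 with probability $\theta$ and a fair bit otherwise. Since $\theta\rho_1=\rho_2$, the result is an output of channel~2 in which each coordinate is kept with probability $s$.

Now apply the derivative formula \eqref{eq:area} to channel~2. By the degradation just described and \eqref{eq:single},
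\[
I_2\ge\int_0^1\sum_i\E\,g_2(q_i(\theta s))\,ds=\frac1\theta\int_0^\theta\sum_i\E\,g_2(q_i(s))\,ds .
\]
Substituting $g_2=\psi_\mu+\mu g_1$ gives \eqref{eq:key}.

On $[0,\theta]$, the concave function $F$ lies below the line through its values at $\theta$ and $1$. Therefore $F(t)\le tI_1+L\Gamma(1-t)$. Concavity also gives $a(t)\le F(t)/t$ and $a(\theta)\ge(F(1)-F(\theta))/(1-\theta)$. These three inequalities imply \eqref{eq:plateau}.
\end{proof}

\subsection{Macroscopic analysis -- the possible biases}

A single polynomial of degree $d$ has its mean in $\Omega_d$, but conditioning can change this mean. To restore the constraint we build a random affine cube inside the posterior distribution. The construction by conditionally independent copies follows the cube measures of Host and Kra~\cite{HK}.

\begin{lemma}\label{lem:cube}
Let $W$ be uniform on $\F^k$, let $S$ be a finite random variable jointly distributed with $W$, and let $m\ge1$. There are random vectors $V,h_1,\dots,h_m\in\F^k$, jointly distributed with $S$, such that the points $V_\omega=V+\sum_j\omega_jh_j$, $\omega\in\F^m$, have these properties:
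\begin{enumerate}
\item each pair $(V_\omega,S)$ has the law of $(W,S)$;
\item $I(V_\omega;V_{\omega'}|S)\le2^{m}I(W;S)$ whenever $\omega\ne\omega'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Begin with $V=W$. Suppose that $h_{\le j}=(h_1,\dots,h_j)$ has been constructed. Draw a conditionally independent copy $V'$ of $V$ given $(S,h_{\le j})$, and put $h_{j+1}=V+V'$. Each of the two faces $\omega_{j+1}=0,1$ of the new cube has, jointly with $S$, the law of the old cube. This proves the first property by induction.

Let $\calD_j=k\ln2-H(V|S,h_{\le j})$, so that $\calD_0=I(W;S)$. We have
\[
H(V|S,h_{\le j+1})=H(V,V'|S,h_{\le j})-H(h_{j+1}|S,h_{\le j})\ge2H(V|S,h_{\le j})-k\ln2 .
\]
Thus $\calD_{j+1}\le2\calD_j$, and $\calD_j\le2^j\calD_0$.

Two points on the same face satisfy the second property by induction. Two points on opposite faces are conditionally independent given $(S,h_{\le j})$. Taking $\omega$ on the face $\omega_{j+1}=0$, we obtain
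\[
I(V_\omega;V_{\omega'}|S)\le I(V_\omega;h_{\le j}|S)\le k\ln 2-H(V|S,h_{\le j})=\calD_j .\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:bias}
Let $\delta\in[0,1/2]$ and $\mu=\kappa(\delta)$. If a sequence of sources of degree $d$ satisfies $(I_2-\mu I_1)/N\le\psi_\mu(\delta)+o(1)$, then $\delta$ lies in the closure $\overline{\Omega}_d$.
\end{proposition}

\begin{proof}
\emph{Step 1: the posterior biases.} Write the $o(1)$ term as $\epsilon$; we may assume $\epsilon>0$. By \eqref{eq:unique}, the function
\[
\Phi(s)=\frac1N\sum_i\E\bigl[\psi_\mu(q_i(s))-\psi_\mu(\delta)\bigr]
\]
is non-negative. Inequality \eqref{eq:key} therefore gives $\Gamma\le N\epsilon/\mu$ and $\int_0^\theta\Phi\le\theta\epsilon$. Once $2\sqrt\epsilon\le\theta$, we can choose $t\in[\sqrt\epsilon,2\sqrt\epsilon]$ with $\Phi(t)\le\sqrt\epsilon$. Then $t\to0$ and $\Gamma/t=o(N)$.

By \eqref{eq:unique} and compactness, $N^{-1}\sum_i\E|q_i(t)-\delta|\to0$. Put $S=S_t$ and $\pi_i=\Pr(X_i=1|S)$. Coordinate $i$ is erased with probability $1-t$, and in that event $\min(\pi_i,1-\pi_i)=q_i(t)$. Hence
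\begin{equation}\label{eq:marg}
\frac1N\sum_i\E\bigl|\min(\pi_i,1-\pi_i)-\delta\bigr|\to0 .
\end{equation}
Since $I_1\le N\ln2$, \eqref{eq:plateau} also gives $I(W;S)=F(t)=o(N)$.

\emph{Step 2: near independence of the outputs.} Let $Y$ be an output of channel~1 with fresh noise, and define
\[
T=\sum_iH(Y_i|S)-H(Y|S)=\sum_iI(X_i;Y_i|S)-I(X;Y|S).
\]
The last sum is at most $a(t)$ by \eqref{eq:single}, and $I(X;Y|S)\ge I_1-F(t)$. By \eqref{eq:plateau},
\[
T\le L\Gamma/t+F(t)=o(N).
\]

\emph{Step 3: restriction to a cube.} Fix $m$ and take the cube of Lemma~\ref{lem:cube}. For $\omega\ne\omega'$, send $f(V_\omega)$ and $f(V_{\omega'})$ through channel~1 with independent noise, and call the outputs $Y$ and $Y'$. Subadditivity of entropy and data processing give
\begin{align*}
\sum_iI(Y_i;Y_i'|S)&\le2\sum_iH(Y_i|S)-H(Y,Y'|S)\\
&=2T+I(Y;Y'|S)\le2T+2^mF(t)=o(N).
\end{align*}
By Pinsker's inequality, two bits with mutual information $I$ have covariance at most $\sqrt{I/2}$ in absolute value. The independent noise multiplies covariances by $\rho_1^2$. Jensen's inequality now yields
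\begin{equation}\label{eq:cov}
\frac1N\sum_i\E\bigl|\Cov\bigl(f_i(V_\omega),f_i(V_{\omega'})\,\big|\,S\bigr)\bigr|\to0 .
\end{equation}

The map $\omega\mapsto f_i(V_\omega)$ is a polynomial of degree at most $d$. Its weight $A_i$ therefore always belongs to $\Omega_d$, and so does $\min(A_i,1-A_i)$. We have $\E[A_i|S]=\pi_i$. By \eqref{eq:cov},
\[
\frac1N\sum_i\E(A_i-\pi_i)^2\le2^{-m}+o(1).
\]
Finally,
\[
\dist(\delta,\Omega_d)\le|A_i-\pi_i|+\bigl|\min(\pi_i,1-\pi_i)-\delta\bigr| .
\]
Average over $i$, take expectations and use \eqref{eq:marg}. In the limit we get $\dist(\delta,\Omega_d)\le2^{-m/2}$. Since $m$ is arbitrary, $\delta\in\overline\Omega_d$.
\end{proof}

\subsection{Macroscopic analysis -- the cost of a small bias}

By \eqref{eq:bounds} and \eqref{eq:key}, every input satisfies $I_2\ge\mu_0I_1$. Independent bits of very small mean nearly attain equality. We now prove that a source of degree $d$ cannot do so, with a bound uniform in $N$, $k$ and $d$.

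The tool is the self-correction of Reed--Muller codes on random cubes~\cite{AKKLR}. If the bits of $X$ can mostly be guessed from a weak observation, then self-correction guesses them much better from several such observations. What we need in addition is a sharp estimate of the information these observations carry about $W$.

\begin{lemma}\label{lem:correct}
Let $X=f(W)$ be a source of degree $d$, let $M=2^{d+1}$, and let $0<t\le 1$. For every integer $J\ge1$ there is side information $\widetilde S$, containing a copy of $S_t$, such that
\begin{equation}\label{eq:cost}
I(W;\widetilde S)\le\Bigl(1+\frac{JM}{d+2}\Bigr)F(t),
\end{equation}
and from which each $X_i$ can be estimated with error probability at most $(4Me_i(t))^{J/2}$.
\end{lemma}

\begin{proof}
Draw $h_1,\dots,h_{d+1}$ uniformly from $\F^k$, independently of each other and of $W$. Put $V_\omega=W+\sum_j\omega_jh_j$ for $\omega\in\F^{d+1}$. At each vertex, generate an observation $S^\omega$ of $f(V_\omega)$ through the channel that defines $S_t$, with independent noise and erasures. Let $\Sigma=(S^\omega)_{\omega\in\F^{d+1}}$.

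Because the observation channel is memoryless across vertices, $\Sigma$ carries information at most $MF(t)$ about the whole cube. The vertex $V_0=W$ and its $d+1$ neighbours are independent and uniform. The sum of their separate mutual informations with $\Sigma$ is therefore at most $MF(t)$. The joint law of $(V_\omega,S^\omega)_\omega$ is invariant under translations of $\omega$, so these $d+2$ terms are equal. Hence
\[
I(W;\Sigma)\le\frac{MF(t)}{d+2}.
\]
Let $\widetilde S$ consist of one copy of $S_t$ and $J$ copies of $\Sigma$, all conditionally independent given $W$. This gives \eqref{eq:cost}.

A polynomial of degree at most $d$ sums to zero over a cube of dimension $d+1$, so
\[
X_i=\bigoplus_{\omega\ne0}f_i(V_\omega).
\]
Estimate each term on the right from $S^\omega$ by the rule whose error probability is $e_i(t)$. Conditionally on any value of $W$, each $V_\omega$ with $\omega\ne0$ is uniform. The resulting estimate of $X_i$ is thus wrong with conditional probability at most $Me_i(t)$. The $J$ copies of $\Sigma$ give conditionally independent estimates. At least half of them are wrong with probability at most $2^J(Me_i(t))^{J/2}$, so a majority vote has the stated error.
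\end{proof}

\begin{proposition}\label{pr:ratio}
There is a constant $c>0$ such that, for every $d\ge1$, every source of degree $d$ satisfies
\[
I_2\ge(\mu_0+c\,2^{-d})\,I_1 .
\]
\end{proposition}

\begin{proof}
Put $\Lambda=I_2-\mu_0I_1$. Use \eqref{eq:key} with $\mu=\mu_0$, together with \eqref{eq:bounds}. For $s\le\theta$ we have $\E\,q_i(s)^2\ge e_i(s)^2\ge e_i(\theta)^2$. With \eqref{eq:alpha}, this gives
\begin{equation}\label{eq:small}
\Gamma\le\Lambda/\mu_0,\qquad \sum_i\alpha_i(\theta)^2\le D^2\Lambda/b .
\end{equation}

Fix a constant integer $r\ge1$ with $2^r\ge64D/C_1$, and set
\[
\gamma=\min\Bigl\{\theta,\frac1{16r}\Bigr\},\qquad M=2^{d+1},\qquad t=\frac{\gamma}{M},\qquad J=d+1+r .
\]
Take $\widetilde S$ from Lemma~\ref{lem:correct}, and let $Y$ be an output of channel~1 with fresh noise. Then
\begin{equation}\label{eq:split}
I_1\le I(W;\widetilde S)+I(W;Y|\widetilde S)\le I(W;\widetilde S)+\sum_iI(X_i;Y_i|\widetilde S).
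\end{equation}
Since $J\le r(d+2)$, inequalities \eqref{eq:cost} and \eqref{eq:plateau} give
\begin{equation}\label{eq:first}
I(W;\widetilde S)\le2rMF(t)\le\frac{I_1}{8}+2rML\Gamma .
\end{equation}
To bound the sum in \eqref{eq:split}, call a coordinate \emph{good} if $e_i(t)\le1/(16M)$, and \emph{bad} otherwise.

For a good coordinate, the error probability in Lemma~\ref{lem:correct} is at most
\[
4Me_i(t)\cdot4^{-(J/2-1)}=16\cdot2^{-r}e_i(t).
\]
By \eqref{eq:single}, \eqref{eq:bounds} and \eqref{eq:alpha}, it follows that $I(X_i;Y_i|\widetilde S)\le16\cdot2^{-r}De_i(t)\le\alpha_i(t)/8$. Summing and using \eqref{eq:plateau},
\begin{equation}\label{eq:good}
\sum_{i\text{ good}}I(X_i;Y_i|\widetilde S)\le\frac{a(t)}8\le\frac{I_1}8+\frac{L\Gamma}{8t}.
\end{equation}

For a bad coordinate we use $I(X_i;Y_i|\widetilde S)\le\alpha_i(t)$, which holds because $\widetilde S$ contains $S_t$. By \eqref{eq:alpha}, $\alpha_i(t)>\tau:=C_1/(8M)$. There are two cases.
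\begin{itemize}
\item If $\alpha_i(\theta)<\alpha_i(t)/2$, then $\alpha_i(t)\le2(\alpha_i(t)-\alpha_i(\theta))$.
\item Otherwise $\alpha_i(\theta)>\tau/2$, and $\alpha_i(t)\le2\alpha_i(\theta)\le4\alpha_i(\theta)^2/\tau$.
\end{itemize}
All the differences $\alpha_i(t)-\alpha_i(\theta)$ are non-negative. Therefore \eqref{eq:plateau} and \eqref{eq:small} give
\begin{equation}\label{eq:bad}
\sum_{i\text{ bad}}I(X_i;Y_i|\widetilde S)\le2\bigl(a(t)-a(\theta)\bigr)+\frac4\tau\sum_i\alpha_i(\theta)^2
\le\frac{4L\Gamma}{t}+\frac{32MD^2\Lambda}{bC_1}.
\end{equation}

Insert \eqref{eq:first}--\eqref{eq:bad} into \eqref{eq:split}, and use $\Gamma\le\Lambda/\mu_0$ and $1/t=M/\gamma$. The result is
\[
\frac34I_1\le M\Lambda\left[\frac L{\mu_0}\Bigl(2r+\frac5\gamma\Bigr)+\frac{32D^2}{bC_1}\right].
\]
The bracket is a constant, which proves the proposition.
\end{proof}

The order $2^{-d}$ cannot be improved. Products of disjoint groups of $d$ input bits are independent with mean $2^{-d}$. By \eqref{eq:bounds}, this source has $I_2/I_1\le\mu_0+B2^{-d}/(2C_1)$.

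\subsection{Microscopic analysis -- practical decoding}

We turn to the codes \eqref{eq:code}. This subsection combines known techniques: Gallager's mapping~\cite{Gallager68,MHU}, and multilevel coding with random cosets~\cite{HSMP,Sun}.

Two published results are used. First, for any binary-input memoryless symmetric channel, spatially coupled LDPC codes reach any prescribed positive gap to capacity and any prescribed positive bit error probability under belief propagation (BP), at large lengths~\cite{KRU}. Second, there are LDPC codes with arbitrarily small redundancy per bit for which bit flipping corrects every pattern of at most a fixed positive fraction of errors~\cite{SS}.

Intersect a code of the first kind with one of the second, and run BP followed by bit flipping. The error statistics of BP do not depend on the codeword, so Markov's inequality bounds the probability that too many errors remain after BP. We obtain LDPC codes with rate arbitrarily close to capacity and arbitrarily small block error probability. All large lengths are available, after padding with a bounded number of zeros.

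\begin{proposition}\label{pr:ldpc}
If $\delta,\delta'\in\overline\Omega_d\cap[0,1/2]$, then the segment from $P(\delta)$ to $P(\delta')$ lies in $\calK_d$. Its points are achieved by timesharing between codes of the form \eqref{eq:code}, with the decoder just described.
\end{proposition}

\begin{proof}
First let $\delta\le1/2$ be the weight of a polynomial $\phi$ of degree at most $d$. Choose the $m+1$ coset shifts independently and uniformly in $\F^N$. The words $u,v^1,\dots,v^m$ then consist of independent fair bits.

Treating the $v$-layers as noise, receiver~2 sees $u$ through a binary symmetric channel with flip probability $\delta*p_2$. Its capacity is $C_2-g_2(\delta)$. Receiver~1 sees $u$ through a better channel of the same kind, so it can decode $u$ as well.

After removing $u$, receiver~1 has $y_i=\phi(v_i^1,\dots,v_i^m)\oplus\xi_{1,i}$. It decodes $v^1,\dots,v^m$ in turn, treating later layers as noise. Suppose that it is given the true earlier layers. The channel from the $i$-th unshifted code bit of layer $l$ to $(y_i,v_i^1,\dots,v_i^{l-1})$ and the $i$-th bit of that layer's shift is memoryless and symmetric. Its capacity is $I(v_i^l;y_i|v_i^1,\dots,v_i^{l-1})$. By the chain rule, these capacities add up to $g_1(\delta)$.

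Use an LDPC code close to capacity in each layer. The total error probability is at most the sum of the error probabilities of the stages when each is given the true earlier layers. This sum can be made arbitrarily small. Some fixed choice of the shifts does at least as well as the average, so $P(\delta)\in\calK_d$.

Concatenating two such codes preserves the degree and gives the points of a segment. Limits of weights are covered because $\calK_d$ is closed.
\end{proof}

\section{Results}

We can now say where encoders of degree $d$ meet Cover's limit. We use Lovett's theorem~\cite{Lovett}: for every $d$, every point of $\overline\Omega_d$ is a dyadic rational, that is, of the form $j/2^l$ with integers $j,l$.

\begin{theorem}\label{th:contact}
Let $0<p_1<p_2<1/2$, $d\ge1$ and $\delta\in[0,1/2]$. Then
\[
P(\delta)\in\calK_d\quad\Longleftrightarrow\quad\delta\in\overline\Omega_d .
\]
In particular, $P(\delta)$ is achievable with bounded degree if and only if $\delta$ is a dyadic rational.
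\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{pr:ldpc}. Conversely, suppose that $(R_1,R_2)=P(\delta)\in\calK_d$, and let $\mu=\kappa(\delta)$. Then $C_2-R_2-\mu R_1=\psi_\mu(\delta)$. Lemma~\ref{lem:fano} supplies the sources required by Proposition~\ref{pr:bias}, so $\delta\in\overline\Omega_d$. The last assertion follows from Lovett's theorem and the fact that $j/2^l\in\Omega_l$.
\end{proof}

The contact set, expressed in terms of $\delta$, does not depend on the noise levels. The first cases are as follows.
\begin{itemize}
\item \emph{Linear encoders.} Here $\Omega_1=\{0,1/2,1\}$. No linear code, sparse or dense, reaches a point of Cover's limit at which both rates are positive.
\item \emph{Quadratic encoders.} The weights of quadratic polynomials are $1/2$ and $1/2\pm2^{-j}$, $j\ge1$~\cite[Ch.~15]{MS}. The contact points are exactly
\[
\delta=0,\ \tfrac14,\ \tfrac38,\ \tfrac7{16},\ \dots\quad\text{and}\quad\delta=\tfrac12 .
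\]
The encoder $x_i=u_i\oplus v_i^1v_i^2$ achieves $P(1/4)$, which lies strictly beyond the timesharing limit.
\item \emph{Any bounded degree.} The point $P(1/3)$, for example, is never achieved.
\end{itemize}

The second theorem measures the loss.

\begin{theorem}\label{th:gap}
Let $0<p_1<p_2<1/2$ and $A=\rho_1^2/(p_1(1-p_1))$. There is a constant $c_0>0$ such that, for all $d\ge1$,
\begin{equation}\label{eq:gap}
c_0\,4^{-d}\le\Delta_d\le\frac A2\,4^{-d}.
\end{equation}
Moreover, for every $\delta\in[0,1/2]$,
\begin{equation}\label{eq:local}
\dist\bigl(P(\delta),\calK_d\bigr)\le\frac A2\,4^{-d-\lfloor2^{d-1}\delta\rfloor}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Lower bound.} Decrease the constant of Proposition~\ref{pr:ratio}, if necessary, so that $c\le\min\{1,B/C_1\}$. Put $\mu=\mu_0+c2^{-d}\le2$. By Lemma~\ref{lem:fano} and Proposition~\ref{pr:ratio}, every point of $\calK_d$ satisfies
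\[
R_2+\mu R_1\le C_2 .
\]
Take $\delta=cC_12^{-d}/B\le1/2$. By \eqref{eq:bounds}, the point $P(\delta)$ violates this inequality by
\[
c2^{-d}g_1(\delta)-\psi_{\mu_0}(\delta)\ge2cC_12^{-d}\delta-B\delta^2=\frac{c^2C_1^2}{B}\,4^{-d}.
\]
Its distance from $\calK_d$ is at least this quantity divided by $1+\mu$. We may take $c_0=c^2C_1^2/(3B)$.

\emph{Upper bounds.} We have $|g_j''|\le A$ for $j=1,2$. If $\delta$ lies between two points of $\Omega_d\cap[0,1/2]$ at distance $h$ from each other, linear interpolation and Proposition~\ref{pr:ldpc} give
\begin{equation}\label{eq:chord}
\dist(P(\delta),\calK_d)\le Ah^2/8 .
\end{equation}
For $d=1$, the points $0$ and $1/2$ prove \eqref{eq:local}.

Let $d\ge2$ and $n=\lfloor2^{d-1}\delta\rfloor\le2^{d-2}$. We claim that $\Omega_d$ contains every multiple $\delta'$ of $2^{1-d-n}$ in the interval $[n2^{1-d},1/2]$. Such a number can be written as
\[
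2^{d-2}\delta'=\frac l2+\sum_{j=2}^{n+1}\Bigl(\frac12+\beta_j2^{-j}\Bigr),
\]
with $\beta_j\in\{0,1\}$ and an integer $l$ satisfying $0\le l\le2^{d-2}-n$. The numbers $0$, $1/2$ and $1/2+2^{-j}$ are weights of polynomials of degree at most $2$. Hence $\delta'$ is the average of the weights of $2^{d-2}$ such polynomials $Q_z$, indexed by $z\in\F^{d-2}$. The function $(z,y)\mapsto Q_z(y)$ has weight $\delta'$. Its degree is at most $d$, since the indicator of each value of $z$ has degree $d-2$. This proves the claim.

Now \eqref{eq:chord} with $h=2^{1-d-n}$ gives \eqref{eq:local}. Every point of $\calK$ is dominated by some $P(\delta)$, and $\calK_d$ is preserved when rates are lowered. The upper bound in \eqref{eq:gap} follows.
\end{proof}

The least degree that brings the whole capacity region within distance $\epsilon$ is therefore
\[
\tfrac12\log_2(1/\epsilon)+O(1).
\]
By \eqref{eq:chord} with $h=2^{-d}$, the order $4^{-d}$ is already attained by $d$ LDPC layers and a table with $2^d$ entries. Polynomials of degree $d$ in arbitrarily many message bits can improve this worst-case gap by at most a constant factor. They can do much better at a fixed $\delta>0$, where \eqref{eq:local} shows that the distance falls doubly exponentially in $d$. The hardest part of the region is the corner $\delta=O(2^{-d})$, in which the stronger receiver is sent a small amount of information.

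\section{Summary and Conclusion}

We have studied all encoders of degree at most $d$ for the binary symmetric broadcast channel. They reach Cover's limit precisely at the limits of Reed--Muller weights of order $d$, and their largest gap to capacity is $\Theta(4^{-d})$. Polynomially combined LDPC codes achieve all of these contact points and this order of gap.

The proofs also explain the obstruction. The authors of~\cite{NMSK} attributed the failure of linear combining to the shape of the clouds, whose bits are either free or frozen instead of being uniformly biased. Proposition~\ref{pr:bias} shows that this kind of obstruction is unavoidable. On Cover's limit, almost all bits of a cloud must have the same bias after a negligible amount of information has been revealed. Such conditioning cannot create a bias that polynomials of the given degree are unable to approach. Proposition~\ref{pr:ratio} shows that spending a positive rate on the hidden information does not change the order of the loss.

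We have not determined the boundary of $\calK_d$ between its contact points. In particular, for $d=1$ the theorems exclude Cover's limit but are not a derivation of the timesharing line. For $d\ge2$, a natural next question is whether the chords of Proposition~\ref{pr:ldpc} are optimal, or whether dependent nonlinear bits can improve the constant in \eqref{eq:gap}.

\end{document}
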